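\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RR}{\R_+^{1+d}}
\newcommand{\p}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\As}{\underline{\textup{As}}}
\newcommand{\ler}{\langle\eta\rangle}
\newcommand{\dd}{\textup{d}}

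\begin{document}

\title[Totally characteristic boundary: a short proof]
{A short proof of well-posedness for hyperbolic systems with totally
characteristic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetrizable hyperbolic systems, totally characteristic boundary,
conormal asymptotics, weighted Sobolev spaces}
\subjclass[2010]{Primary: 35L04; Secondary: 35L80, 46E35}

\begin{abstract}
Ruan and Witt proved that a symmetrizable hyperbolic system
\[
  \p_t u+\cA(t,x,y,x\p_x,\p_y)u=f,\quad (t,x,y)\in(0,T)\times\R_+\times\R^d,
\]
is well-posed in Sobolev spaces with conormal asymptotics at $x=0$, and that
the coefficients of the asymptotic expansion obey hyperbolic systems in the
boundary. Their proof rests on a calculus of cone-degenerate
pseudodifferential operators.

We deduce the theorem, for the same range of parameters, from the classical
Cauchy problem in Euclidean space. The tools are a change of variable, Taylor's
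formula, and Plancherel's theorem. We subtract the asymptotic terms as plain
tensor products. This causes an error that has one derivative too few, but one
power of $x$ to spare, and an elementary inequality shows that such an error
does no harm.
\end{abstract}

\maketitle

\section{Introduction}

The theory of a hyperbolic system in a domain depends on the rank of its
boundary matrix. For an invertible boundary matrix one has the work of
\textsc{Kreiss} \cite{Kre}, and for one of constant rank that of \textsc{Majda
and Osher} \cite{MO} and \textsc{Rauch} \cite{Rau}; see also
\textsc{Benzoni-Gavage and Serre} \cite{BGS}. When the boundary matrix
vanishes, the boundary is called totally characteristic, and no boundary
condition is imposed. Scalar equations with such a boundary were studied by
\textsc{Sakamoto} \cite{Sak}. For systems, \textsc{Ruan and Witt} \cite{RW}
showed that expansions
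\[
  u(t,x,y)\sim\sum_{(p,k)}\frac{(-1)^k}{k!}\,x^{-p}\log^k\!x\;u_{pk}(t,y)
  \quad\text{as $x\to+0$}
\]
pass from the data to the solution with no loss of regularity. The purpose of
this note is to give a short proof of their main theorem.

\subsection{The problem and the main result}

Consider the $N\times N$ system
\begin{equation}\label{cp}
  \cL u=\p_tu+\cA(t)u=f\quad\text{in $(0,T)\times\RR$},\qquad u|_{t=0}=u_0,
\end{equation}
where
\[
  \cA(t)=xA(t,x,y)\p_x+\sum_{j=1}^dA_j(t,x,y)\p_j+B(t,x,y),
  \qquad \p_j=\p/\p y_j.
\]
Fix a smooth non-decreasing function $\psi$ with $\psi(x)=x$ for $x\leq1/2$ and
$\psi(x)=1$ for $x\geq1$. The hypotheses are those of
\cite[Sections 1.1.2 and 4]{RW}.

\smallskip\noindent\textbf{(A1)} The matrices $xA,A_1,\dots,A_d,B$ belong to
$\cC_b^\infty$, and $A$ is smooth up to $x=0$. Hence $A$ and $A_0=xA/\psi$
belong to $\cC_b^\infty$, and $xA\p_x=A_0\psi\p_x$.

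\smallskip\noindent\textbf{(A2)} The compressed symbol
$A_0\xi+\sum_{j=1}^dA_j\eta_j$ has a \textit{symmetrizer}. This is a matrix
$b(t,x,y,\xi,\eta)$, positively homogeneous of degree $0$ in $(\xi,\eta)\neq0$
and of class $\cC_b^\infty$ on $|(\xi,\eta)|=1$, such that $b=b^*\geq cI$ for
some $c>0$ and $b\,(A_0\xi+\sum_{j=1}^dA_j\eta_j)$ is Hermitian.

\smallskip
For a coefficient $C$, write $C^{(i)}=\p_x^iC|_{x=0}/i!$, and put
\[
  \cA^{(i)}(p)=\sum_{j=1}^dA_j^{(i)}\p_j-pA^{(i)}+B^{(i)},\qquad p\in\C.
\]
The asymptotic types $P\in\As^\delta$, the spaces $H_{P,\theta}^{s,\delta}$,
and the traces $\gamma_{pk}$ are recalled in Section~\ref{spaces}.

\begin{thm}[{\cite[Theorem 1.2]{RW}}]\label{main}
Assume \textup{(A1)} and \textup{(A2)}. Let $s,\delta\in\R$, $\sigma\in\N_0$,
$P\in\As^\delta$, and $\theta_0\geq\dots\geq\theta_\sigma\geq0$. For all
\[
  u_0\in H_{P,\theta_0}^{s+\sigma,\delta},\qquad
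  f\in\bigcap_{r=0}^\sigma
  W^{r,1}\bigl((0,T);H_{P,\theta_r}^{s-r+\sigma,\delta}\bigr),
\]
problem \eqref{cp} has exactly one solution
\[
  u\in\bigcap_{r=0}^\sigma
  \cC^r\bigl([0,T];H_{P,\theta_r}^{s-r+\sigma,\delta}\bigr).
\]
For $(p,k)\in P$ with $\Re p>1/2-\delta-\theta_0$, the trace
$u_{pk}=\gamma_{pk}u$ satisfies
\begin{equation}\label{tr}
  \p_tu_{pk}+\cA^{(0)}(p)u_{pk}=\gamma_{pk}f+R_{pk},\qquad
  u_{pk}|_{t=0}=\gamma_{pk}u_0,
\end{equation}
where, with $u_{ql}=0$ for $(q,l)\notin P$,
\begin{equation}\label{R}
  R_{pk}=\sum_{i\geq0}A^{(i)}u_{p+i,k+1}
  -\sum_{i\geq1}\cA^{(i)}(p+i)\,u_{p+i,k}.
\end{equation}
\end{thm}

\subsection{Outline of the proof}

In the variable $\rho=\int\dd x/\psi(x)$, the half-space becomes $\R^{1+d}$ and
$\cL$ becomes an ordinary symmetrizable system. Thus \eqref{cp} is well-posed
in every weighted Sobolev space $\cK^{s,\alpha}$. We use these spaces along the
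line
\[
  X_a=\cK^{s-a,\delta+a},\qquad a\in\R,
\]
on which one derivative is traded for one power of $x$.

The difficulty lies in the asymptotics. Let $\bu=(u_{pk})$ solve \eqref{tr},
and let $E\bu$ be the corresponding finite sum of tensor products
$\frac{(-1)^k}{k!}x^{-p}\log^k\!x\;u_{pk}(t,y)$, cut off in $x$. One has to
show that $u-E\bu$ takes values in $X_\theta$. Taylor's formula, however, only
places $\cL(u-E\bu)$ in the larger space $X_\theta+X_{\theta+1}$. We do not try
to improve on this. Instead, we show that
\begin{equation}\label{key}
  H_{P,\theta}^{s,\delta}
  =X_0\cap\bigl(E\cT^s+X_\theta+X_{\theta+1}\bigr)
\end{equation}
for $\theta$ outside a discrete set, where $\cT^s$ is the space of traces. The
theorem then follows by solving one Cauchy problem in each of the four spaces
$X_0$, $\cT^s$, $X_\theta$, and $X_{\theta+1}$.

\subsection{Comparison with earlier work}

The only earlier proof of Theorem~\ref{main} known to us is that of \cite{RW}.
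It adapts the cone calculus of \textsc{Schulze} \cite{Sch}, including
holomorphic Mellin symbols, compositions, adjoints, order reductions, and
G{\aa}rding's inequality. It computes the action of this calculus on the
asymptotic terms, and then carries out the energy method and a duality argument
within it. None of these steps occurs below. Apart from basic facts about
Sobolev spaces and complex interpolation, we quote only the textbook
Theorem~\ref{classical}, which \cite{RW} needs as well. The calculus has the
merit of allowing pseudodifferential $\cA$ too. Such operators are not part of
Theorem~\ref{main}, and we do not treat them.

From \cite{RW} we take the function spaces and the plan of solving for the
traces first and subtracting them. Lemma~\ref{split} is their Lemma~3.6, for
which we give a direct proof. The logarithmic substitution is standard in
singular analysis, see \textsc{Melrose} \cite{Mel}. It was applied to
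characteristic boundary problems by \textsc{Nishitani and Takayama} \cite{NT}
and by \textsc{Morando and Secchi} \cite{MS}. The localization used in
Lemma~\ref{convex} (cf.\ \textsc{Triebel} \cite{Tri}) and the interpolation
arguments of the appendix are also standard. What we add is the description
\eqref{key} and its use. It spares us from commuting $\cA$ with the frequency
cut-offs that enter the definition of $H_{P,\theta}^{s,\delta}$.

\subsection{Notation}

\begin{itemize}
\item Functions take values in $\C^N$, and equations hold in the sense of
distributions. $\cC_b^\infty$ means smooth with all derivatives bounded. All
inclusions between Banach spaces are continuous.

\item $\varphi,\chi\in\cC_c^\infty([0,\infty))$ equal $1$ near $0$, and
$\operatorname{supp}\chi\subset[0,1/2)$.

\item $\ler=(4+|\eta|^2)^{1/2}$. The norm of
$H^{s,\langle k\rangle}=H^{s,\langle k\rangle}(\R^d)$ is
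$\|\ler^s\log^k\ler\,\hat w(\eta)\|_{L^2}$.

\item $e_{pk}(x)=\frac{(-1)^k}{k!}x^{-p}\log^k\!x$, $e_{p,-1}=0$, and
$\mu_p=1/2-\delta-\Re p$.

\item A Cauchy problem is \textit{well-posed in\/} $X$ if, for all $u_0\in X$
and $f\in L^1((0,T);X)$, it has exactly one solution $u\in\cC([0,T];X)$, and
\begin{equation}\label{wp}
  \sup_{0\leq t\leq T}\|u(t)\|_X\lesssim\|u_0\|_X+\int_0^T\|f(t)\|_X\,\dd t.
\end{equation}
\end{itemize}

\section{Function spaces}\label{spaces}

\subsection{Weighted Sobolev spaces}

\begin{defn}
Let $\alpha\in\R$. For $s\in\N_0$, $v\in\cH^{s,\alpha}$ means that
$x^{-\alpha}(x\p_x)^i\p_y^mv\in L^2(\RR)$ whenever $i+|m|\leq s$. Duality and
complex interpolation extend the scale to $s\in\R$. Further,
$v\in\cK^{s,\alpha}$ means that $\chi v\in\cH^{s,\alpha}$ and
$(1-\chi)v\in H^s(\RR)$.
\end{defn}

Define the diffeomorphism $\rho\colon\R_+\to\R$ by $\rho'=1/\psi$ and
$\rho(x)=\log x$ for $x\leq1/2$. Then $\p_\rho=\psi\p_x$. So a function of
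class $\cC_b^\infty$ in $(t,x,y)$ is of class $\cC_b^\infty$ in $(t,\rho,y)$.
This applies in particular to $\p_\rho\log\psi=\psi'$. Let $J_\alpha v$ denote
$\psi^{1/2-\alpha}v$, regarded as a function of $(\rho,y)$.

\begin{lem}\label{J}
$J_\alpha\colon\cK^{s,\alpha}\to H^s(\R^{1+d})$ is an isomorphism for all
$s,\alpha\in\R$, and
\begin{equation}\label{conj}
  J_\alpha\,\psi\p_x\,J_\alpha^{-1}=\p_\rho+(\alpha-1/2)\psi'.
\end{equation}
\end{lem}

\begin{proof}
The map $v\mapsto x^{1/2-\alpha}v$, followed by the substitution $x=e^\rho$, is
an isomorphism $\cH^{s,\alpha}\to H^s(\R^{1+d})$. This is clear for $s\in\N_0$,
and so holds for all $s$. On $\chi v$, this map agrees with $J_\alpha$. On the
support of $1-\chi$, the weight $\psi$ is bounded from below, and for $x\geq1$
it equals $1$ and $\rho$ is a translation. So $J_\alpha$ preserves $H^s$ there.
Formula \eqref{conj} is the product rule.
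\end{proof}

Consequently, $\cK^{s,\alpha}$ decreases as $s$ or $\alpha$ increases. Let
$\cB(t)$ be any combination of $\psi\p_x,\p_1,\dots,\p_d$, and $1$ with
$\cC_b^\infty$ coefficients. By the lemma,
$\psi^\kappa\cB(t)\colon\cK^{s,\alpha}\to\cK^{s-1,\alpha+\kappa}$ is bounded
and smooth in $t$. With $s,\delta$ fixed and $X_a=\cK^{s-a,\delta+a}$, this
gives
\begin{equation}\label{shift}
  \psi^\kappa\cB(t)\colon X_a\to X_{a+\kappa}
  \qquad\text{for $a\in\R$, $\kappa\geq1$.}
\end{equation}

The next lemma is the reason why no derivative is lost.

\begin{lem}\label{convex}
Let $a\leq b\leq c$. If $v\in X_a$ and $v=v_0+v_1$ with $v_0\in X_b$,
$v_1\in X_c$, then $v\in X_b$ and
\[
  \|v\|_{X_b}\lesssim\|v\|_{X_a}+\|v_0\|_{X_b}+\|v_1\|_{X_c}.
\]
\end{lem}

\begin{proof}
We write the three norms as weighted $L^2$ norms of a single transform. Let
$(g_\nu)_{\nu\in\Z}$ be a bounded family in $\cC_b^\infty(\R_\rho)$ with
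$\operatorname{supp}g_\nu\subset[\nu-1,\nu+1]$. The maps
$V\mapsto(g_\nu V)_\nu$ and $(V_\nu)_\nu\mapsto\sum_\nu g_\nu V_\nu$ are
bounded between $H^m(\R^{1+d})$ and $\ell^2(\Z;H^m(\R^{1+d}))$. For $m\in\N_0$
this is Leibniz' rule. As the two maps are transposes of each other, it follows
for all $m\in\R$ by duality and interpolation.

Choose a real $\beta\in\cC_c^\infty((-1,1))$ whose translates
$\beta_\nu=\beta(\rho-\nu)$ satisfy $\sum_\nu\beta_\nu^2=1$, and let $\psi_\nu$
be the value of $\psi$ at $\rho=\nu$. The families
$g_\nu^\pm=\beta_\nu(\psi_\nu/\psi)^{\pm(1/2-\alpha)}$ are as above, because
$\p_\rho\log\psi\in\cC_b^\infty$. Since $\sum_\nu g_\nu^-g_\nu^+=1$, we obtain
\[
  \|v\|_{\cK^{m,\alpha}}^2\asymp\sum_\nu\|g_\nu^+J_\alpha v\|_{H^m}^2
  =\sum_\nu\psi_\nu^{1-2\alpha}\|\beta_\nu v\|_{H^m}^2
\]
for every distribution $v$, one side being finite if and only if the other is.
With the Fourier transform taken in $(\rho,y)$, put
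\[
  \Phi v(\nu,\zeta)=\psi_\nu^{1/2-\delta}\langle\zeta\rangle^s\,
  \widehat{\beta_\nu v}(\zeta),\qquad
  \omega(\nu,\zeta)=\frac1{\psi_\nu\langle\zeta\rangle}.
\]
Then $\|v\|_{X_a}\asymp\|\omega^a\Phi v\|_{L^2(\Z\times\R^{1+d})}$, and
likewise for $b$ and $c$. It remains to note that
\[
  \omega^b|\Phi v|\leq
  \begin{cases}
    \omega^a|\Phi v| &\text{where $\omega\leq1$,}\\
    \omega^b|\Phi v_0|+\omega^c|\Phi v_1| &\text{where $\omega\geq1$.}
  \end{cases}\qedhere
\]
\end{proof}

\subsection{Asymptotic terms}

For $(p,k)\in\C\times\N_0$ and $w=w(y)$, set
\[
  \Gamma_{pk}w=e_{pk}(x)\,\mathcal F^{-1}_{\eta\to y}
  \{\varphi(x\ler)\hat w(\eta)\},\qquad
  E_{pk}w=\chi(x)e_{pk}(x)\,w(y).
\]
The first is the potential operator of \cite{RW}, and the second is a tensor
product.

\begin{lem}\label{split}
The following operators are bounded\textup{:}
\begin{align*}
  \Gamma_{pk}&\colon H^{s-\mu_p,\langle k\rangle}\to X_a
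  \quad\text{for $a<\mu_p$},\\
  E_{pk}-\Gamma_{pk}&\colon H^{s-\mu_p,\langle k\rangle}\to X_a
  \quad\text{for $a>\mu_p$}.
\end{align*}
\end{lem}

\begin{proof}
For $m\in\R$ and an integer $n\geq|m|$, one has
$\langle(\tau,\eta)\rangle^m\lesssim\langle\tau\rangle^n\ler^m$. By
Plancherel's theorem,
\begin{equation}\label{peetre}
  \bigl\|\mathcal F^{-1}_{\eta\to y}\{G(\rho,\eta)\hat w(\eta)\}
  \bigr\|_{H^m(\R^{1+d})}^2
  \lesssim\int\|G(\cdot,\eta)\|_{H^n(\R)}^2\,\ler^{2m}|\hat w(\eta)|^2\,\dd\eta.
\end{equation}
In view of Lemma~\ref{J}, we take $m=s-a$ and $G=\psi^{1/2-\delta-a}e_{pk}h$,
where $h=\varphi(x\ler)$ in the first case and $h=\chi(x)-\varphi(x\ler)$ in
the second. In both cases, $x$ is bounded on the support of $h$, and each
$(x\p_x)^ih$ is bounded uniformly in $\eta$. Hence
$|\p_\rho^iG|\lesssim x^{\mu_p-a}(1+|\log x|)^k$ and $\dd\rho\asymp\dd x/x$
there. Moreover, $z=x\ler$ is confined to an interval $I=(0,C]$ in the first
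case, and to an interval $I=[c,\infty)$ with $c>0$ in the second. As
$1+|\log x|\lesssim(1+|\log z|)\log\ler$,
\[
  \|G(\cdot,\eta)\|_{H^n(\R)}^2\lesssim\ler^{2(a-\mu_p)}\log^{2k}\ler
  \int_Iz^{2(\mu_p-a)}(1+|\log z|)^{2k}\,\frac{\dd z}z.
\]
The integral converges in either case. Now insert this into \eqref{peetre}.
\end{proof}

\subsection{Sobolev spaces with asymptotics}

An \textit{asymptotic type\/} $P\in\As^\delta$ is a subset of $\C\times\N_0$
such that
\begin{itemize}
\item $\mu_p>0$ for $(p,k)\in P$, and each set
$P_\theta=\{(p,k)\in P\mid\mu_p<\theta\}$ is finite,
\item $(p,k)\in P$ implies $(p-1,k)\in P$ and, if $k>0$, also $(p,k-1)\in P$.
\end{itemize}
We call $\theta\geq0$ \textit{exceptional\/} if $\theta=\mu_p$ for some
$(p,k)\in P$, and \textit{regular\/} otherwise. Given $\theta$, put
\[
  \cT^s=\bigoplus_{(p,k)\in P_\theta}H^{s-\mu_p,\langle k\rangle},\qquad
  \Gamma\bw=\sum_{(p,k)\in P_\theta}\Gamma_{pk}w_{pk},\qquad
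  E\bw=\sum_{(p,k)\in P_\theta}E_{pk}w_{pk},
\]
where $\bw=(w_{pk})$. Since $0<\mu_p<\theta$ on $P_\theta$, Lemma~\ref{split}
gives
\begin{equation}\label{GE}
  \Gamma\colon\cT^s\to X_0,\qquad E-\Gamma\colon\cT^s\to X_\theta.
\end{equation}

\begin{defn}[{\cite[Definition 3.8]{RW}}]
For regular $\theta$, $H_{P,\theta}^{s,\delta}$ is the Banach space of all
$v\in X_0$ such that $v-\Gamma\bw\in X_\theta$ for some $\bw\in\cT^s$, with
norm $\|v\|_{X_0}+\|\bw\|_{\cT^s}+\|v-\Gamma\bw\|_{X_\theta}$. The
\textit{traces\/} of $v$ are $\gamma v=(\gamma_{pk}v)=\bw$. For exceptional
$\theta$, the space is obtained by complex interpolation between neighboring
regular values $\theta^-<\theta<\theta^+$.
\end{defn}

The traces are well defined. Indeed, if $\Gamma\bw\in X_\theta$, then
$E\bw\in X_\theta$. Testing $J_{\delta+\theta}E\bw$ against a function of $y$
gives a tempered distribution in $\rho$. Near $-\infty$, it is an exponential
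polynomial whose exponents have the negative real parts $\mu_p-\theta$. So its
coefficients vanish, and $\bw=0$.

\begin{rem}
The values $\theta^\pm$ are left unspecified in \cite{RW}. We allow any choice
close enough to $\theta$, in the following sense. Put $\theta^\pm=\theta$ for
regular $\theta$. Then $[\theta^-,\theta^+]$ is to contain no exceptional value
other than $\theta$, and the intervals belonging to distinct numbers among
$\theta_0,\dots,\theta_\sigma$ are to be disjoint. We do not need to know
whether the space depends on this choice.
\end{rem}

We now prove \eqref{key}.

\begin{prop}\label{char}
Let $\theta$ be regular.

\textup{(a)} The operator $1-E\gamma\colon H_{P,\theta}^{s,\delta}\to X_\theta$
is bounded.

\textup{(b)} Let $v\in X_0$ and $v=E\bw+v_0+v_1$ with $\bw\in\cT^s$,
$v_0\in X_\theta$, $v_1\in X_{\theta+1}$. Then $v\in H_{P,\theta}^{s,\delta}$,
$\gamma v=\bw$, and
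\[
  \|v\|_{H_{P,\theta}^{s,\delta}}\lesssim\|v\|_{X_0}+\|\bw\|_{\cT^s}
  +\|v_0\|_{X_\theta}+\|v_1\|_{X_{\theta+1}}.
\]

\textup{(c)} $H_{P,\theta}^{s,\delta}\subset H_{P,\theta'}^{s',\delta}$ for
$s'\leq s$ and regular $\theta'\leq\theta$.
\end{prop}

\begin{proof}
Part (a) follows from \eqref{GE}. In (b), the function
\[
  v-\Gamma\bw=\bigl((E-\Gamma)\bw+v_0\bigr)+v_1
\]
lies in $X_0$ and in $X_\theta+X_{\theta+1}$ by \eqref{GE}. So it lies in
$X_\theta$ by Lemma~\ref{convex}, with the required bound. In (c), monotonicity
in $s$ is clear. For $s'=s$, Lemma~\ref{convex} gives
$v-\Gamma\gamma v\in X_0\cap X_\theta\subset X_{\theta'}$, and
Lemma~\ref{split} gives $\Gamma_{pk}\gamma_{pk}v\in X_{\theta'}$ whenever
$\theta'<\mu_p<\theta$.
\end{proof}

\section{Proof of the main result}

\subsection{Well-posedness without asymptotics}

\begin{prop}\label{weighted}
Problem \eqref{cp} is well-posed in $\cK^{s,\alpha}$ for all $s,\alpha\in\R$.
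\end{prop}

\begin{proof}
By \eqref{conj},
\[
  J_\alpha\cL J_\alpha^{-1}
  =\p_t+A_0\p_\rho+\sum_{j=1}^dA_j\p_j+B+(\alpha-1/2)\psi'A_0.
\]
This system on $[0,T]\times\R^{1+d}$ has $\cC_b^\infty$ coefficients and the
symmetrizer $b$. Apply Theorem~\ref{classical} and Lemma~\ref{J}.
\end{proof}

\subsection{The system in the boundary}

Let $\theta$ be regular. For $\bw=(w_{pk})_{(p,k)\in P_\theta}$, extended by
zero to all other indices, define
\[
  (\bA(t)\bw)_{pk}=\sum_{i\geq0}
  \bigl(\cA^{(i)}(p+i)\,w_{p+i,k}-A^{(i)}w_{p+i,k+1}\bigr),
  \qquad(p,k)\in P_\theta.
\]
By Lemma~\ref{log}, multiplication by $\cC_b^\infty$ matrices is bounded on the
spaces $H^{m,\langle k\rangle}$. So $\bA(t)\colon\cT^{s+1}\to\cT^s$ is bounded
and smooth in $t$. Equations \eqref{tr}, \eqref{R} for $(p,k)\in P_\theta$ now
read
\begin{equation}\label{bdry}
  \p_t\bu+\bA(t)\bu=\gamma f,\qquad\bu|_{t=0}=\gamma u_0.
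\end{equation}

\begin{lem}\label{traces}
The Cauchy problem for $\p_t+\bA(t)$ is well-posed in $\cT^s$.
\end{lem}

\begin{proof}
Order $P_\theta$ by decreasing $\Re p$ and, for fixed $p$, by decreasing $k$.
Then the system is triangular. The diagonal entry $\p_t+\cA^{(0)}(p)$ has the
symmetrizer $b(t,0,y,0,\eta)$, so its Cauchy problem is well-posed in
$H^{s-\mu_p,\langle k\rangle}$ by Lemma~\ref{log}. The term \eqref{R} is
bounded in this space by the preceding components. Indeed,
$u_{p+i,l}\in H^{s-\mu_p+i,\langle l\rangle}$ with $l\geq k$, and a derivative
occurs only when $i\geq1$. Now solve for the components one after another.
\end{proof}

\begin{lem}\label{taylor}
On $\cT^s$, one has
\[
  \cA(t)E=E\bA(t)+Q_0(t)+Q_1(t),
\]
where $Q_0(t)\colon\cT^s\to X_\theta$ and $Q_1(t)\colon\cT^s\to X_{\theta+1}$
are bounded and smooth in $t$.
\end{lem}

\begin{proof}
We may assume that $\bw$ has a single non-zero component $w=w_{pk}$. The
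numbers $\mu_p+i=\mu_{p-i}$, $i\in\N_0$, are exceptional. So there is an
integer $\kappa\geq1$ with
\begin{equation}\label{kappa}
  \theta-\kappa<\mu_p<\theta-\kappa+1.
\end{equation}
By Taylor's formula, for $x<1/2$,
\[
  \cA=\sum_{i<\kappa}x^i\cA_i+\psi^\kappa\cB,\qquad
  \cA_i=A^{(i)}x\p_x+\sum_{j=1}^dA_j^{(i)}\p_j+B^{(i)},
\]
with $\cB$ as in \eqref{shift}. From $x\p_xe_{pk}=-pe_{pk}-e_{p,k-1}$ we get
\[
  x^i\cA_i(e_{pk}w)=e_{p-i,k}\,\cA^{(i)}(p)w-e_{p-i,k-1}\,A^{(i)}w.
\]
Since $\mu_{p-i}<\theta$ exactly when $i<\kappa$, this means that
$\chi\sum_{i<\kappa}x^i\cA_i(e_{pk}w)=E\bA\bw$. Therefore
\[
  (\cA E-E\bA)\bw=x\chi'e_{pk}\sum_{i<\kappa}x^iA^{(i)}w
  +\psi^\kappa\cB\,\Gamma_{pk}w+\psi^\kappa\cB\,(E_{pk}-\Gamma_{pk})w.
\]
The first term lies in $X_\theta$ by \eqref{peetre}, because
$\chi'\in\cC_c^\infty(\R_+)$ and $A^{(i)}w\in H^{s-\theta}(\R^d)$. By
\eqref{kappa} and Lemma~\ref{split}, $\Gamma_{pk}w\in X_{\theta-\kappa}$ and
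$(E_{pk}-\Gamma_{pk})w\in X_{\theta-\kappa+1}$. So by \eqref{shift}, the second
term lies in $X_\theta$ and the third in $X_{\theta+1}$. Let $Q_0\bw$ be the
sum of the first two terms, and let $Q_1\bw$ be the third.
\end{proof}

\subsection{Well-posedness with asymptotics}

\begin{prop}\label{sigma0}
For all $s\in\R$ and $\theta\geq0$, problem \eqref{cp} is well-posed in
$H_{P,\theta}^{s,\delta}$, and \eqref{tr} holds for $(p,k)\in P_\theta$.
\end{prop}

\begin{proof}
Let $u_0\in H_{P,\theta}^{s,\delta}$ and
$f\in L^1((0,T);H_{P,\theta}^{s,\delta})$. Suppose first that $\theta$ is
regular.

\smallskip\noindent\textit{Step 1.} By Proposition~\ref{weighted}, \eqref{cp}
has exactly one solution $u\in\cC([0,T];X_0)$. By Lemma~\ref{traces},
\eqref{bdry} has a solution $\bu\in\cC([0,T];\cT^s)$. Lemma~\ref{taylor} gives
\[
  \cL(u-E\bu)=(f-E\gamma f-Q_0\bu)-Q_1\bu.
\]

\smallskip\noindent\textit{Step 2.} By Propositions~\ref{char}(a)
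and~\ref{weighted}, there are $v_0\in\cC([0,T];X_\theta)$ and
$v_1\in\cC([0,T];X_{\theta+1})$ such that
\begin{align*}
  \cL v_0&=f-E\gamma f-Q_0\bu, & v_0|_{t=0}&=u_0-E\gamma u_0,\\
  \cL v_1&=-Q_1\bu, & v_1|_{t=0}&=0.
\end{align*}
The functions $u-E\bu$ and $v_0+v_1$ solve the same Cauchy problem. By
\eqref{GE}, both are continuous with values in
$X_0+X_\theta+X_{\theta+1}\subset\cK^{s-\theta-1,\delta}$. Uniqueness in the
last space yields
\[
  u=E\bu+v_0+v_1.
\]

\smallskip\noindent\textit{Step 3.} Apply Proposition~\ref{char}(b) to $u(t)$
and to $u(t)-u(t')$. It shows that $u\in\cC([0,T];H_{P,\theta}^{s,\delta})$ and
$\gamma u=\bu$, so that \eqref{tr} holds. It also combines the estimates
\eqref{wp} for $u$, $\bu$, $v_0$, and $v_1$ into the estimate \eqref{wp} in
$H_{P,\theta}^{s,\delta}$.

\smallskip
For exceptional $\theta$, well-posedness follows from the cases $\theta^\pm$ by
Lemma~\ref{interp}. The trace equations follow from the case $\theta^-$,
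because $H_{P,\theta}^{s,\delta}\subset H_{P,\theta^-}^{s,\delta}$ and
$P_\theta=P_{\theta^-}$.
\end{proof}

It remains to read off the regularity in $t$ from the equation.

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that
\begin{equation}\label{map}
  \cA(t)\colon H_{P,\theta}^{s+1,\delta}\to H_{P,\theta}^{s,\delta}
  \quad\text{is bounded and smooth in $t$}
\end{equation}
for all $s$ and $\theta$. By interpolation, we may assume that $\theta$ is
regular. For $v\in H_{P,\theta}^{s+1,\delta}$, we have $\cA v\in X_0$ and
\[
  \cA v=E\bA\gamma v+\bigl(\cA(v-E\gamma v)+Q_0\gamma v\bigr)+Q_1\gamma v.
\]
Here $\bA\gamma v\in\cT^s$ and $Q_1\gamma v\in X_{\theta+1}$. The middle term
lies in $X_\theta$ by Proposition~\ref{char}(a) with $s+1$ in place of $s$. The
operators involved are smooth in $t$, so Proposition~\ref{char}(b) gives
\eqref{map}.

Put $Y_r=H_{P,\theta_r}^{s-r+\sigma,\delta}$. If $\theta_{r-1}>\theta_r$, then
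Proposition~\ref{char}(c) gives, for every $m\in\R$,
\[
  H_{P,\theta_{r-1}}^{m,\delta}\subset H_{P,\theta_{r-1}^-}^{m,\delta}\subset
  H_{P,\theta_r^+}^{m,\delta}\subset H_{P,\theta_r}^{m,\delta}.
\]
Monotonicity in $m$ passes to exceptional values by interpolation. Hence in all
cases $Y_{r-1}\subset Y_r$, and $\cA(t)\colon Y_{r-1}\to Y_r$ is smooth in $t$
by \eqref{map}.

Proposition~\ref{sigma0} provides a unique solution $u\in\cC([0,T];Y_0)$, and
its traces satisfy \eqref{tr}. Suppose that $u\in\cC^{r-1}([0,T];Y_{r-1})$ for
some $1\leq r\leq\sigma$. Since
$f\in W^{r,1}((0,T);Y_r)\subset\cC^{r-1}([0,T];Y_r)$, we obtain
$\p_tu=f-\cA u\in\cC^{r-1}([0,T];Y_r)$. Thus $u\in\cC^r([0,T];Y_r)$, and the
theorem follows by induction on $r$.
\end{proof}

\appendix

\section{Background material}

\subsection{The Cauchy problem in Euclidean space}

The following result is classical; see \textsc{Taylor}
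\cite[Chapter~IV]{Tay}, \textsc{Benzoni-Gavage and Serre}
\cite[Chapter~2]{BGS}, and \textsc{M\'etivier} \cite[Chapter~7]{Met}.

\begin{thm}\label{classical}
Let $M_0,\dots,M_n\in\cC_b^\infty([0,T]\times\R^n)$ be $N\times N$ matrices
such that $\sum_{j=1}^nM_j(t,z)\zeta_j$ has a symmetrizer $b(t,z,\zeta)$ in the
sense of\/ \textup{(A2)}. Then the Cauchy problem for
$\p_t+\sum_{j=1}^nM_j\p_{z_j}+M_0$ is well-posed in $H^s(\R^n)$ for every
$s\in\R$.
\end{thm}

\subsection{Interpolation}

Let $Y\subset Z\subset X$ be Banach spaces of distributions. We say that $Z$
\textit{interpolates\/} between $Y$ and $X$ if $Y$ is dense in $Z$ and
\[
  \|S\|_{Z\to Z}\lesssim\|S\|_{X\to X}+\|S\|_{Y\to Y}
\]
for all linear operators $S$ that are bounded on $X$ and on $Y$. The complex
interpolation spaces $[X,Y]_\lambda$, $0<\lambda<1$, have both properties
\cite[Theorems 4.1.2 and 4.2.2]{BL}.

\begin{lem}\label{interp}
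If $Z$ interpolates between $Y$ and $X$, then a linear Cauchy problem that is
well-posed in $X$ and in $Y$ is well-posed in $Z$.
\end{lem}

\begin{proof}
Fix $t$ and an interval $I\subset[0,T]$. Consider the two operators
$w\mapsto u(t)$ belonging to the data $(u_0,f)=(w,0)$ and
$(u_0,f)=(0,\mathbf 1_Iw)$. Their norms are $\lesssim1$ and $\lesssim|I|$,
respectively, on $X$ and on $Y$, and hence on $Z$. So \eqref{wp} holds in $Z$
when $u_0\in Y$ and $f$ is a step function with values in $Y$. Such data are
dense, and their solutions lie in $\cC([0,T];Z)$. Existence follows by passing
to the limit, and uniqueness is inherited from $X$.
\end{proof}

\begin{lem}\label{log}
For $s\in\R$ and $k\in\N_0$, the space $H^{s,\langle k\rangle}$ interpolates
between $H^{s+1}$ and $H^{s-1}$. In particular, multiplication by
$\cC_b^\infty$ matrices is bounded on $H^{s,\langle k\rangle}$, and
Theorem~\textup{\ref{classical}} holds with $H^{s,\langle k\rangle}$ in place
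of $H^s$.
\end{lem}

\begin{proof}
Density is clear. For $\nu\geq1$, let $\Delta_\nu$ be the Fourier projection
onto $2^\nu\leq\ler<2^{\nu+1}$. Then $\|w\|_{H^{s,\langle k\rangle}}$ is
equivalent to the $\ell^2$ norm of $c_\nu(w)=\nu^k\|\Delta_\nu w\|_{H^s}$. If
$S$ has norm at most $1$ on $H^{s+1}$ and on $H^{s-1}$, then
$\|\Delta_mS\Delta_\nu w\|_{H^s}\lesssim2^{-|m-\nu|}\|\Delta_\nu w\|_{H^s}$.
As $m\leq\nu(1+|m-\nu|)$,
\[
  c_m(Sw)\lesssim\sum_\nu2^{-|m-\nu|}(1+|m-\nu|)^k\,c_\nu(w).
\]
Convolution with a summable sequence is bounded on $\ell^2$, which proves the
first assertion. The others follow from it and Lemma~\ref{interp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} S.~Benzoni-Gavage and D.~Serre, \textit{Multidimensional
hyperbolic partial differential equations: First-order systems and
applications}, Oxford Univ. Press, Oxford, 2007.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \textit{Interpolation spaces. An
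introduction}, Springer, Berlin, 1976.

\bibitem{Kre} H.-O.~Kreiss, Initial boundary value problems for hyperbolic
systems, \textit{Comm. Pure Appl. Math.} \textbf{23} (1970), 277--298.

\bibitem{MO} A.~Majda and S.~Osher, Initial-boundary value problems for
hyperbolic equations with uniformly characteristic boundary, \textit{Comm. Pure
Appl. Math.} \textbf{28} (1975), 607--675.

\bibitem{Mel} R.~B.~Melrose, \textit{The Atiyah--Patodi--Singer index theorem},
A~K~Peters, Wellesley, MA, 1993.

\bibitem{Met} G.~M\'etivier, \textit{Para-differential calculus and
applications to the Cauchy problem for nonlinear systems}, Edizioni della
Normale, Pisa, 2008.

\bibitem{MS} A.~Morando and P.~Secchi, Regularity of weakly well-posed
characteristic boundary value problems, \textit{Int. J. Differ. Equ.} (2010),
Art.~ID 524736.

\bibitem{NT} T.~Nishitani and M.~Takayama, Regularity of solutions to
non-uniformly characteristic boundary value problems for symmetric systems,
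\textit{Comm. Partial Differential Equations} \textbf{25} (2000), 987--1018.

\bibitem{Rau} J.~Rauch, Symmetric positive systems with boundary characteristic
of constant multiplicity, \textit{Trans. Amer. Math. Soc.} \textbf{291} (1985),
167--187.

\bibitem{RW} Z.-P.~Ruan and I.~Witt, Hyperbolic problems with totally
characteristic boundary, arXiv:2312.10644 (2023).

\bibitem{Sak} R.~Sakamoto, Hyperbolic Cauchy problems in a region with
characteristic boundary of full multiplicity, \textit{J. Math. Kyoto Univ.}
\textbf{29} (1989).

\bibitem{Sch} B.-W.~Schulze, \textit{Boundary value problems and singular
pseudo-differential operators}, Wiley, Chichester, 1998.

\bibitem{Tay} M.~E.~Taylor, \textit{Pseudodifferential operators}, Princeton
Univ. Press, Princeton, NJ, 1981.

\bibitem{Tri} H.~Triebel, \textit{Theory of function spaces II}, Birkh\"auser,
Basel, 1992.

\end{thebibliography}

\end{document}
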